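\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{A comparison proof of asymptotic stability\\ for a parabolic-hyperbolic
free boundary problem\\ modeling tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cui's theorem that the stationary state of a radial
tumor model with proliferating and quiescent cells is exponentially stable when
the nutrient diffuses fast, $0<\varepsilon\ll1$. Each cell is located by the
volume of tissue between it and the tumor surface. In this variable, two
dilations of the stationary profile give an upper and a lower barrier. The proof
uses characteristics and the maximum principle. It needs no linear stability
result, no semigroup theory and no fixed point argument. We also correct the
estimate of $c_t$ near $t=0$ in the original statement.
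\end{abstract}

\section{Introduction}

A solid tumor in an unchanging environment tends to stop growing, although its
cells go on dividing and dying. Free boundary models of this dormancy go back to
Greenspan \cite{Green}. For one species of cells, stability of the dormant state
was studied by Friedman and Reitich \cite{FR}. We consider a model with two
species, which originates with Pettet, Please, Tindall and McElwain \cite{PPM}.

The tumor is a ball $|X|<R(t)$ in $\mathbb R^3$. Let $c$ be the nutrient
concentration, $p$ and $1-p$ the densities of proliferating and quiescent cells,
and $\vec v$ the cell velocity. All of them are radial, and
\begin{equation}\label{phys}
 \varepsilon c_t=\Delta c-F(c),\qquad p_t+\vec v\cdot\nabla p=f(c,p),\qquad
 \nabla\cdot\vec v=g(c,p).
\end{equation}
The surface moves with the cells, and $c=1$ on it. Here
\begin{align*}
 f(c,p)&=K_P(c)(1-p)-K_Q(c)p+K_M(c)p(1-p),\\
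 g(c,p)&=K_M(c)p-K_D(c),\qquad K_M=K_B+K_D.
\end{align*}
The consumption rate $F$, the birth and death rates $K_B,K_D$ and the transfer
rates $K_P,K_Q$ are smooth. As in \cite{Cui13} we assume the following, which we
need only for $0\le c\le1$:
\begin{enumerate}
\item[$(A_1)$] $F'>0$ and $F(0)=0$.
\item[$(A_2)$] $K_B'>0$, $K_P'\ge0$ and $K_B(0)=K_P(0)=0$.
\item[$(A_3)$] $K_D',K_Q'\le0$ and $K_D,K_Q\ge0$.
\item[$(A_4)$] $K_B'+K_D'>0$.
\item[$(A_5)$] $K_P'+K_Q'>0$.
\end{enumerate}

Put $R=e^z$, $x=e^{-z}X$ and $r=|x|$. We identify functions of $r\in[0,1]$ with
radial functions on the closed unit ball $\overline B$. The problem becomes
\begin{gather}
 \varepsilon(c_t-\dot z\,rc_r)=e^{-2z}\Delta c-F(c),\qquad
 c_r(0,t)=0,\quad c(1,t)=1,\label{ec}\\
 p_t+wp_r=f(c,p),\qquad w=v-rv(1,t),\label{ep}\\
 v(r,t)=\frac1{r^2}\int_0^rg(c,p)\rho^2\,d\rho,\qquad \dot z=v(1,t).\label{ev}
\end{gather}
Solutions are classical. That is, $z\in C^1[0,\infty)$; the functions $c$,
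$\nabla c$, $p$ are continuous on $\overline B\times[0,\infty)$; $c_t$ and
$D^2c$ are continuous on $\overline B\times(0,\infty)$; and $p$ is $C^1$ for
$0<r<1$, $t\ge0$. The initial data $(c_0,p_0,z_0)$ satisfy $0\le c_0,p_0\le1$.
Then $0\le c\le1$ by the maximum principle, and $0\le p\le1$ because
$f(c,0)\ge0\ge f(c,1)$. A stationary solution $(c^*,p^*,v^*,z^*)$ is a solution
in this sense that does not depend on $t$.

Global well-posedness is due to Cui and Wei \cite{CW}. Cui and Friedman
\cite{CF} constructed the stationary solution and proved its uniqueness, under
hypotheses that include $K_D(1)=K_Q(1)=0$. For $\varepsilon=0$, Chen, Cui and
Friedman \cite{CCF} proved linear stability. Cui \cite{Cui08} deduced nonlinear
stability in that case, using evolution systems and a similarity transformation.
In \cite{Cui13} he reached small $\varepsilon>0$ by combining those tools with
the Banach and Schauder fixed point theorems. We know of no other proof for
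$\varepsilon>0$. Our purpose is to prove the theorem of \cite{Cui13} directly,
without using any of these stability results. We write $\|\cdot\|$ for the
supremum norm in space.
\medskip

\noindent{\bf Theorem 1.1}\ \ {\em Assume $(A_1)$--$(A_5)$ and let
$(c^*,p^*,v^*,z^*)$ be a stationary solution. There are positive constants
$\varepsilon_0,\mu^*,\delta_0,C$ with the following property. Let
$0<\varepsilon<\varepsilon_0$, $0<\mu\le\mu^*$ and $0<\delta\le\delta_0$, and let
$(c,p,v,z)$ be a solution of \eqref{ec}--\eqref{ev} with
\begin{equation}\label{data}
 \|c_0-c^*\|,\ \ \|c_0'-c^{*\prime}\|,\ \ \|p_0-p^*\|,\ \
 \|r(1-r)(p_0'-p^{*\prime})\|,\ \ |z_0-z^*|\ \le\ \delta.
\end{equation}
Then for all $t\ge0$
\begin{align}
 \|c-c^*\|+\|c_r-c^{*\prime}\|&\le C\delta e^{-\mu t},\label{Tc}\\
 \|p-p^*\|+\|r(1-r)(p_r-p^{*\prime})\|+\|p_t\|&\le C\delta e^{-\mu t},\label{Tp}\\
 |z-z^*|+|\dot z|&\le C\delta e^{-\mu t},\label{Tz}
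\end{align}
and for all $t>0$
\begin{equation}\label{Tct}
 \|c_t\|\le C\delta\big(\varepsilon^{-1}+(\varepsilon t)^{-1/2}\big)e^{-\mu t}.
\end{equation}
If in addition $c_0\in C^2(\overline B)$ and $\|\Delta(c_0-c^*)\|\le\delta$, the
term $(\varepsilon t)^{-1/2}$ can be omitted.}
\medskip

\noindent{\em Remark}:\ \ This is Theorem 1.1 of \cite{Cui13}, with one necessary
correction. There the constants may depend on $\varepsilon$, the condition
$p_0(1)=1$ is imposed, and $\|c_t\|<C\delta e^{-\mu t}$ is asserted for all
$t\ge0$ under \eqref{data} alone. This last bound is false near $t=0$. Take
$p_0=p^*$, $z_0=z^*$ and
$$
 c_0=c^*+\frac{\delta}{2n}\chi(r)\sin nr,\qquad
 \chi\in C_c^\infty(0,1),\quad\|\chi\|=1.
$$
For large $n$ these data satisfy \eqref{data} and $0\le c_0\le1$, and $p_0(1)=1$
in the setting of \cite{CF}. But by \eqref{ec}, $c_t$ is of size
$n\delta/\varepsilon$ at some interior points as $t\to0$. Theorem 1.1 gives the
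asserted bound for $t\ge t_0$, for any fixed $t_0>0$. It gives it down to $t=0$
when $\Delta(c_0-c^*)=O(\delta)$, a condition that \eqref{ec} shows to be
necessary. All the other estimates of \cite{Cui13} are obtained as stated.
\medskip

The proof rests on two observations. First, if a cell is located by the volume
between it and the surface, then the interactions that govern $p$ and the tumor
volume preserve order when $\varepsilon=0$. Second, in this variable an enlarged
copy of the stationary tumor is short of nutrient, and a reduced copy has a
surplus. This leaves enough room for exponential decay and for the error caused
by $\varepsilon>0$.

Several ingredients are borrowed. The splitting $c=m+\eta$ below, and the
estimation of $\eta$ by the maximum principle, come from \cite{Cui13}. The facts
in Lemma 3.1 are known \cite{CF,CCF,Cui08}; we include a short proof. Volume
coordinates are classical, and so is comparison with a rescaled equilibrium in
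monotone systems \cite{Smith}. A related substitution for the linearized problem,
which adds to the perturbation of $p$ a multiple of $p^{*\prime}$ times the
displacement of the boundary, appears in \cite[Section 2]{Cui13b}. The estimate of
$c_t$ uses Bernstein's method. We have not found the barrier argument of
Section 4 in the literature.

Section 2 introduces the new variable, and Section 3 establishes the signs we
need. Section 4 contains the barrier argument. Section 5 derives the remaining
estimates from it.

\section{Reduction of the problem}

Let $m(r;z)$ be the solution of $\Delta m=e^{2z}F(m)$ in $B$ with $m=1$ on
$\partial B$. It is smooth on $\overline B\times\mathbb R$, $0<m\le1$, and
$c^*=m(\cdot\,;z^*)$. Integration gives
\begin{equation}\label{mr}
 \frac{m_r(r;z)}r=e^{2z}\int_0^1F(m(\tau r;z))\tau^2\,d\tau .
\end{equation}
Hence $m$ is strictly increasing in $r$, and $m_r/r$ is positive and increasing.
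Set
$$
 \eta=c-m(r;z(t)),\qquad
 L=\varepsilon\partial_t-e^{-2z}\Delta-\varepsilon\dot z\,x\cdot\nabla .
$$
Then $Lc=-F(c)$, and
\begin{equation}\label{eta}
 L\eta+F(c)-F(m)=-\varepsilon\dot z\,(m_z-rm_r),\qquad\eta(1,t)=0.
\end{equation}

Define the {\em volume} $V$ and the {\em depth} $y$ by
$$
 V(t)=e^{3(z(t)-z^*)},\qquad y=V(t)(1-r^3)\in[0,V(t)].
$$
We write $\hat c,\hat p$ for $c,p$ as functions of $(y,t)$. Since $w$ is $C^1$ in
$r$ and vanishes at $r=0,1$, exactly one characteristic $\dot r=w$ passes through
each point, and the two endpoints are characteristics. Along any characteristic,
$\dot y=3V(\dot z-r^2v)=3V\int_r^1g(c,p)\rho^2d\rho$. Thus
\begin{equation}\label{char}
 \dot y=\int_0^yg(\hat c,\hat p)\,dy',\qquad
 \frac{d}{dt}\hat p=f(\hat c,\hat p).
\end{equation}
The surface is the characteristic $y=0$, and the center is the characteristic
$y=V(t)$.

For $0\le s\le1$ and $r=(1-s)^{1/3}$ put
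$$
 M(s,V)=m\big(r;z^*+\tfrac13\log V\big),\qquad N(s)=M(s,1)=c^*(r),\qquad
 P(s)=p^*(r).
$$
Then $\hat c=M(y/V,V)+\eta$, and the stationary equations read
\begin{equation}\label{stat}
 W(s):=\int_0^sg(N,P)\,ds',\qquad W(1)=0,\qquad
 WP'=f(N,P)\quad(0<s<1).
\end{equation}

From now on $C$ and $\kappa$ denote positive constants, large and small
respectively, which may change from line to line. They depend only on the rate
functions and the stationary solution, and so do the constants in $O(\cdot)$.

\section{Preliminary lemmas}

By $(A_3)$ and $(A_5)$ we have $K_P'>0$. Hence $K_P(c)>0$ for $c>0$, and
$$
 \beta:=K_P(c^*(0))>0 .
$$
For $0\le c,p\le1$ the assumptions also give
\begin{equation}\label{signs}
\begin{gathered}
 f_c=K_P'(1-p)-K_Q'p+K_M'p(1-p)\ge0,\\
 g_c=K_B'p-K_D'(1-p)\ge\kappa p,\qquad g_p=K_M\ge0.
\end{gathered}
\end{equation}
We write $f^*=f(c^*,p^*)$ and $g^*=g(c^*,p^*)$.
\medskip

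\noindent{\bf Lemma 3.1}\ \ {\em The stationary solution has the following
properties.

$(1)$ $p^*$ is nondecreasing, $p^*(0)>0$, and $f^*(0)=f^*(1)=0$.

$(2)$ $\kappa r(1-r)\le-v^*\le Cr(1-r)$, and $r(1-r)p^{*\prime}\to0$ as $r\to0$
and as $r\to1$.

$(3)$ For $p\ge0$ we have $f(c^*,p)-f^*=-b\,(p-p^*)$ with $b=b(r,p)\ge\beta$. In
particular $f_p(c^*,p^*)\le-\beta$.}
\medskip

\noindent{\em Proof}:\ \ For $0<c\le1$ the function $f(c,\cdot)$ is concave and
$f(c,0)>0\ge f(c,1)$. So it has exactly one zero $\alpha(c)$ in $[0,1]$. This
zero is positive, and it is nondecreasing in $c$ because $f_c\ge0$.

The function $v^*$ is $C^1$ on $[0,1]$ and vanishes at both ends, so
$|v^*|\le Cr(1-r)$. If $f^*=v^*p^{*\prime}$ were nonzero at an endpoint, $p^*$
would be unbounded there. Hence $f^*(0)=f^*(1)=0$, and
$p^*(0)=\alpha(c^*(0))>0$. Suppose $(r_1,r_2)$ is a component of the set
$\{p^{*\prime}<0\}$. Then $f^*(r_1)=f^*(r_2)=0$, so
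$$
 p^*(r_1)=\alpha(c^*(r_1))\le\alpha(c^*(r_2))=p^*(r_2),
$$
which is impossible. This proves (1).

By (1) and \eqref{signs}, $g^*$ is strictly increasing. Therefore so is
$v^*(r)/r=\int_0^1g^*(\tau r)\tau^2d\tau$, which vanishes at $r=1$. It follows
that $v^*<0$ in $(0,1)$ and that
$v^{*\prime}(0)=g^*(0)/3<0<g^*(1)=v^{*\prime}(1)$. This gives the bounds on
$v^*$. They imply $r(1-r)p^{*\prime}\le C|f^*|$, and (2) follows.

Finally $f^*=v^*p^{*\prime}\le0$. Since $f$ is quadratic in $p$, we compute
$$
 b=\frac{K_P(c^*)-f^*}{p^*}+K_M(c^*)p\ge\beta.\quad\Box
$$

The next lemma says that enlarging the tumor raises the nutrient level at a fixed
depth, and lowers it at a fixed relative depth.
\medskip

\noindent{\bf Lemma 3.2}\ \ {\em $(1)$ For fixed $y\ge0$, the function
$V\mapsto M(y/V,V)$ is nondecreasing for $V\ge y$, $V>0$.

$(2)$ $M_V(s,V)\le-\kappa s$ for $0\le s\le1$ and $\frac12\le V\le\frac32$.}
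\medskip

\noindent{\em Proof}:\ \ Let $\mathcal A=-\Delta+e^{2z}F'(m)$. Differentiating
the equation for $m$ and using \eqref{mr}, we find
$$
 \mathcal Am_z=\mathcal A(rm_r)=-2e^{2z}F(m),\qquad
 \mathcal A\Big(\frac{m_r}{r^2}\Big)=\frac4{r^2}\Big(\frac{m_r}r\Big)_r\ge0 .
$$
For $V>y$ the chain rule gives
$$
 3V\frac d{dV}M(y/V,V)=m_z-rm_r+\frac{m_r}{r^2}=:\Phi(r),\qquad r^3=1-y/V .
$$
Now $\mathcal A\Phi\ge0$ for $0<r<1$, $\Phi(1)=0$, and $\Phi\to+\infty$ as
$r\to0$ by \eqref{mr}. So $\Phi$ has no negative minimum, and (1) follows.

For $\frac12\le V\le\frac32$ we have $\mathcal A(-m_z)\ge\kappa$ and
$\mathcal A(1-r^3)\le C$, and both $m_z$ and $1-r^3$ vanish on $\partial B$. By
the maximum principle, $-3VM_V=-m_z\ge\kappa(1-r^3)=\kappa s$. $\quad\Box$

\section{Decay estimates in the depth variable}

\noindent{\bf Lemma 4.1}\ \ {\em There are constants $0<\theta\le\beta/4$,
$A\ge1$ and $\varepsilon_0,\delta_0>0$ with the following property. If
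$0<\varepsilon<\varepsilon_0$ and \eqref{data} holds with $0<\delta\le\delta_0$,
then for all $t\ge0$, with $a(t)=A\delta e^{-\theta t}$,
\begin{gather}
 |z-z^*|+|\dot z|+\|c-c^*\|+\int_0^1|p-p^*|r^2dr\le Ca,\label{L1}\\
 |\eta|\le\theta^2a\,(1-r^2).\label{etab}
\end{gather}}

\noindent{\em Proof}:\ \ We shall choose $\theta\in(0,1)$ first, and then
$\varepsilon_0\le1$, $A$ and $\delta_0\le1/(2A)$. The constants $C,\kappa$ do not
depend on these choices. Put $V_\pm=1\pm a(t)$, and consider the inequalities
\begin{equation}\label{trap}
\begin{gathered}
 V_-\le V\le V_+,\qquad\|\eta\|\le a,\\
 \pm\big[\hat p(y,t)-P(y/V_\pm)\big]\le\theta a\quad
 \text{for }0\le y\le\min(V,V_\pm).
\end{gathered}
\end{equation}
A formula with $\pm$ stands for two statements, one with the upper signs and one
with the lower signs.

At $t=0$ we have $|V-1|\le C\delta$. Also $|\eta|\le C\delta(1-r^2)$, because
$\eta(1,0)=0$ and $|\eta_r|\le C\delta$. Take $A=C\theta^{-2}$ with $C$ large.
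Then at $t=0$ we have $V_-<V<V_+$ and \eqref{etab}. Since $P$ is nonincreasing,
we also have
\begin{equation}\label{init}
 \pm\big[\hat p(y,0)-P(y/V_\pm)\big]\le\pm\big[\hat p(y,0)-P(y/V)\big]
 \le\delta<\tfrac12\theta a(0).
\end{equation}
So \eqref{trap} holds strictly at $t=0$. Suppose that it holds on $[0,T]$. We
show that \eqref{L1} and \eqref{etab} hold on $[0,T]$, and that \eqref{trap} is
strict at $T$. By continuity this proves the lemma.
\smallskip

{\em Step 1: the bound \eqref{L1}.}\ \ For $y\le V_-$, both $\hat p(y,t)$ and
$P(y/V)$ lie between $P(y/V_-)-\theta a$ and $P(y/V_+)+\theta a$. For
$V_-\le y\le V$ they lie in $[0,1]$. Hence
\begin{align*}
 3V\int_0^1|p-p^*|r^2dr&=\int_0^V|\hat p-P(y/V)|\,dy\\
 &\le(V_+-V_-)\int_0^1P\,ds+2\theta a+(V-V_-)\le6a .
\end{align*}
Moreover $|z-z^*|\le Ca$ and $\|c-c^*\|\le\|\eta\|+C|z-z^*|\le Ca$. Since
$\dot z=\int_0^1[g(c,p)-g^*]r^2dr$, we obtain \eqref{L1}.
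\smallskip

{\em Step 2: the bound \eqref{etab}.}\ \ By Step 1 the right side of \eqref{eta}
is $O(\varepsilon a)$. The term $F(c)-F(m)$ is a positive multiple of $\eta$, and
$$
 L\big[\theta^2a(1-r^2)\big]
 =\theta^2a\big[6e^{-2z}-\varepsilon\theta(1-r^2)+2\varepsilon\dot zr^2\big]
 \ge\theta^2a(\kappa-C\varepsilon).
$$
If $\varepsilon_0$ is a small enough multiple of $\theta^2$, the maximum
principle gives \eqref{etab}. In particular $\|\eta\|<a$.
\smallskip

{\em Step 3: the volume.}\ \ Let $0\le y\le\min(V,V_\pm)$ and $s=y/V_\pm$. By
\eqref{etab} and the two parts of Lemma 3.2,
\begin{equation}\label{cc}
 \pm\big[\hat c(y,t)-N(s)\big]\le\pm\big[M(s,V_\pm)-M(s,1)\big]+\theta^2a
 \le(\theta^2-\kappa s)a .
\end{equation}
With $N,P$ evaluated at $s$, we can write
$$
 g(\hat c,\hat p)-g(N,P)=K_M(\hat c)(\hat p-P)+\gamma\,(\hat c-N),
$$
where $\kappa\le\gamma\le C$ by \eqref{signs} and $P\ge p^*(0)>0$. So
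\eqref{trap} and \eqref{cc} yield
$$
 \pm\big[g(\hat c,\hat p)-g(N,P)\big]\le(C\theta-\kappa s)a .
$$
Now let $y(t)$ be a characteristic and $s(t)=y(t)/V_\pm(t)$. By \eqref{char} and
$\dot V_\pm=\mp\theta a$,
$$
 \dot s=\int_0^sg(\hat c,\hat p)\big|_{y=V_\pm s'}\,ds'\pm\frac{\theta as}{V_\pm}.
$$
Therefore there are constants $C_1,\kappa_1>0$, independent of $\theta$, such that
\begin{equation}\label{key}
 \pm\big[\dot s-W(s)\big]\le(C_1\theta-\kappa_1s)\,sa
 \qquad\text{whenever }y\le\min(V,V_\pm).
\end{equation}
We require $\theta<\kappa_1/C_1$. Since $W(1)=0$, it follows that
\begin{equation}\label{cross}
 \pm\dot s<0\qquad\text{whenever }y=V_\pm\le V .
\end{equation}
Apply this to the characteristic $y=V(t)$. It shows that $V/V_+$ cannot reach $1$
from below and that $V/V_-$ cannot reach $1$ from above. Hence $V_-<V<V_+$ on
$[0,T]$.
\smallskip

{\em Step 4: the density.}\ \ Take a characteristic with $y\le\min(V,V_\pm)$ at
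time $T$. Then $s<1$ on $[0,T)$. For the upper sign this follows from
$y\le V<V_+$. For the lower sign it follows from \eqref{cross}, which says that
$s$ can cross the value $1$ only upwards. Thus \eqref{cc} and \eqref{key} hold
along the whole characteristic. Also, either $s\equiv0$ or $s>0$ throughout.

Let $d(t)=\pm[\hat p(y(t),t)-P(s(t))]$. By \eqref{char}, \eqref{stat} and
$P'\le0$,
$$
 \dot d=\pm\big[f(\hat c,\hat p)-f(N,\hat p)\big]
 \pm\big[f(N,\hat p)-f(N,P)\big]\pm|P'(s)|\big[\dot s-W(s)\big].
$$
If $s\equiv0$ the same formula holds without the last term, since $f^*(1)=0$. The
first term is at most $C\theta^2a$, by \eqref{cc} and $0\le f_c\le C$. The second
equals $-bd$ with $b\ge\beta$, by Lemma 3.1(3). By \eqref{key} the third is
nonpositive for $s\ge C_1\theta/\kappa_1$. Hence it is always at most
$C_1\omega(\theta)\theta a$, where
$$
 \omega(\theta)=\sup\{s|P'(s)|:\ 0<s\le C_1\theta/\kappa_1\}.
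$$
Lemma 3.1(2) at $r=1$ shows that $\omega(\theta)\to0$ as $\theta\to0$. We now fix
$\theta\le\beta/4$ so small that $C\theta+C_1\omega(\theta)\le\beta/4$. Then
$$
 \dot d\le-bd+\tfrac14\beta\theta a .
$$
At any time when $d=\frac12\theta a$, this gives
$\dot d\le-\frac14\beta\theta a<\frac12\theta\dot a$. In view of \eqref{init},
$d\le\frac12\theta a$ on $[0,T]$. So all the inequalities \eqref{trap} are strict
at $T$. $\quad\Box$

\section{The proof of Theorem 1.1}

Take $\theta$, $A$ and $a$ from Lemma 4.1, and set $\mu^*=\theta$. It suffices to
treat $\mu=\theta$. Lemma 4.1 already gives \eqref{Tz} and the bound on
$\|c-c^*\|$. We obtain the other estimates in four steps, decreasing
$\varepsilon_0$ and $\delta_0$ where necessary. Let $D=\partial_t+w\partial_r$
be the derivative along characteristics.
\medskip

{\em Step 1: the estimate of $p-p^*$.}\ \ Put $q=p-p^*$ and $\psi=g(c,p)-g^*$.
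By \eqref{L1}, $\|\psi\|\le C(\|q\|+a)$ and $\int_0^1|\psi|r^2dr\le Ca$. From
$$
 w-v^*=(r^{-2}-r)\int_0^r\psi\rho^2d\rho-r\int_r^1\psi\rho^2d\rho
$$
we read off
\begin{equation}\label{w}
 |w-v^*|\le2r(1-r)\|\psi\|,\qquad|w-v^*|\le Ca/r^2,\qquad
 |w_r-v^{*\prime}|\le2\|\psi\| .
\end{equation}
Use the first bound near the endpoints, where $r(1-r)p^{*\prime}$ is small by
Lemma 3.1(2). Use the second on the remaining compact subinterval of $(0,1)$,
where $p^{*\prime}$ is bounded. The result is
$$
 |(w-v^*)p^{*\prime}|\le\tfrac12\beta\|q\|+Ca .
$$
By Lemma 3.1(3), for $0<r<1$,
$$
 Dq=f(c,p)-f^*-(w-v^*)p^{*\prime}=-bq-(w-v^*)p^{*\prime}+O(a).
$$
Integration along characteristics gives
$$
 \|q(t)\|\le\delta e^{-\beta t}+\int_0^te^{-\beta(t-\tau)}
 \big(\tfrac12\beta\|q(\tau)\|+Ca(\tau)\big)\,d\tau .
$$
Since $\theta\le\beta/4$, the number $Q=\max_{[0,T]}\|q\|/a$ satisfies
$Q\le C+\frac23Q$ for every $T$. Hence $\|q\|\le Ca$, and so $\|\psi\|\le Ca$.
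\medskip

{\em Step 2: the estimate of $c_r-c^{*\prime}$.}\ \ In the original variables
$(X,t)$, the function $c$ solves the first equation of \eqref{phys}, so it is
smooth in the interior. Its derivatives in those variables are
$$
 G=e^{-z}\nabla c,\qquad u=c_t-\dot z\,rc_r,
$$
and both are annihilated by $L+F'(c)$. The field $G^*=e^{-z^*}\nabla c^*$
satisfies $\Delta G^*=e^{2z^*}F'(c^*)G^*$. By \eqref{L1}, the difference
$H=G-G^*$ therefore satisfies
\begin{equation}\label{H}
 (L+F'(c))H=O(a).
\end{equation}
We have $H=O(a)$ at $t=0$ by \eqref{data}. The same holds on $\partial B$,
because \eqref{etab} gives $|\eta_r(1,t)|\le2a$. Let
$\lambda=\min_{[0,1]}F'>0$, and assume $\varepsilon_0\theta\le\lambda/2$. Then
$(L+F'(c))a\ge\lambda a/2$, and the maximum principle for each component gives
$\|H\|\le Ca$. This completes the proof of \eqref{Tc}.
\medskip

{\em Step 3: the estimates of $p_r-p^{*\prime}$ and $p_t$.}\ \ Let $0<r<1$. By
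\eqref{w} and Lemma 3.1(2),
$$
 w/v^*=1+O(a),\qquad E:=(w/v^*)v^{*\prime}-w_r=O(a).
$$
Differentiating the characteristic equations with respect to the initial point
gives $Dp_r=(f_p-w_r)p_r+f_cc_r$, with $f_p,f_c$ evaluated at $(c,p)$. Together
with $f^*=v^*p^{*\prime}$, this yields
\begin{align*}
 D(v^*p_r)&=(f_p+E)\,v^*p_r+f_c\,v^*c_r,\\
 Df^*&=(w/v^*)\big[f_p(c^*,p^*)f^*+f_c(c^*,p^*)v^*c^{*\prime}\big].
\end{align*}
By Steps 1 and 2, the difference $Z=v^*p_r-f^*=v^*(p_r-p^{*\prime})$ satisfies
$$
 DZ=(f_p+E)Z+O(a).
$$
Here $f_p+E\le-\beta+Ca\le-\beta/2$ if $\delta_0$ is small, and
$\|Z(\cdot,0)\|\le C\delta$. Since $\theta\le\beta/4$, integration gives
$\|Z\|\le Ca$. By Lemma 3.1(2) this is the required bound on
$r(1-r)(p_r-p^{*\prime})$. Finally,
$$
 p_t=f(c,p)-(w/v^*)(f^*+Z)=O(a).
$$
At the endpoints $f^*=0$, so there too $p_t=f(c,p)=O(a)$. This proves \eqref{Tp}.
\medskip

{\em Step 4: the estimate of $c_t$.}\ \ Since $c_t=u+O(a)$, it suffices to bound
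$u$. On $\partial B$ we have $u=-\dot zc_r=O(a)$. In $B$, \eqref{ec} gives
$\varepsilon u=e^{-z}\nabla\cdot H+O(a)$. This, \eqref{H} and the equation for
$u$ imply
$$
 \varepsilon^2u^2\le6e^{-2z}|\nabla H|^2+Ca^2,\qquad
 L|H|^2\le-2e^{-2z}|\nabla H|^2+Ca^2,\qquad Lu^2\le0 .
$$
Fix $t_0>0$, and on $\overline B\times[t_0,t_0+\varepsilon]$ let
$$
 \Psi=\varepsilon(t-t_0)u^2+3|H|^2 .
$$
Then $L\Psi\le Ca(t_0)^2$, and $\Psi\le Ca(t_0)^2$ on the parabolic boundary.
Comparison with $Ca(t_0)^2[1+(t-t_0)/\varepsilon]$ gives
$\Psi\le Ca(t_0)^2\le Ca(t)^2$. For a given $t>0$, the choice
$t_0=t-\min(t/2,\varepsilon)$ yields \eqref{Tct}.

Suppose finally that $c_0\in C^2(\overline B)$ and $\|\Delta(c_0-c^*)\|\le\delta$.
Then $Lc_0+F(c_0)=O(a(0))$, so the maximum principle gives
$|c-c_0|\le Ca(0)t/\varepsilon$. Return to the variables $(X,t)$, and for
$0<h\le1$ consider
$$
 u_h=h^{-1}\big[c(X,t+h)-c(X,t)\big],\qquad|X|\le\min\big(R(t),R(t+h)\big).
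$$
It solves $\varepsilon\partial_tu_h-\Delta u_h+\gamma u_h=0$ with a coefficient
$\gamma\ge\lambda$. Recall that $c_r$ is bounded and $|\dot R|\le Ca$. Hence
$u_h=O(a/\varepsilon)$ at $t=0$, and $u_h=O(a)$ on the lateral boundary. As in
Step 2, the maximum principle gives $|u_h|\le Ca/\varepsilon$. Letting $h\to0$,
we obtain $\|u\|\le Ca/\varepsilon$. Theorem 1.1 is proved. $\quad\Box$
\medskip

\noindent{\em Remark}:\ \ When $\varepsilon=0$ we have $\eta\equiv0$. Then Step 2
of Lemma 4.1 and Steps 2 and 4 above are not needed, and what remains proves the
stability theorem of \cite{Cui08}.

\end{document}
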